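\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{propoB}{Proposition B}
\newtheorem*{propoC}{Proposition C}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newenvironment{demo}[1]{\par\medskip\noindent\textbf{Proof of #1.} }%
{\hfill$\blacksquare$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Eq}{\mathbb{E}_q}
\newcommand{\Est}{\mathbb{E}_{\mathrm{ST}}}
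\newcommand{\eps}{\varepsilon}

\title[Real zeros of Rankin--Selberg $L$-functions]{Real zeros of Rankin--Selberg
$L$-functions in the level aspect: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Ricotta's theorem that, for a fixed cusp form $g$ and
forms $f$ of large prime level, a positive proportion of the functions
$L(f\times g,s)$ have at most eight non-trivial real zeros. The mollified second
moment is bounded by means of Bessel's inequality and the spectral gap of Hecke
operators. No shifted convolution problem and no machine computation occurs. The
proportion rises from $1.8\%$ to $22\%$, and the restrictions on the weights and
on the level of $g$ disappear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Our starting point is the main theorem of \cite{Ri}, a degree four analogue of
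the work of J.B. Conrey and K. Soundararajan \cite{CoSo} on quadratic Dirichlet
$L$-functions.

\begin{theo}[G. Ricotta (2006)]
Fix a primitive cusp form $g$ of square-free level, weight $k_g\geq 22$ and
trivial nebentypus, and an even weight $k\geq k_g+6$. As the prime $q$ tends to
infinity, a harmonic proportion at least $0.018+o(1)$ of the primitive forms $f$
of level $q$ and weight $k$ are such that $L(f\times g,.)$ has at most eight
zeros in $[0,1]$.
\end{theo}

Let $S_k^p(q)$ be the set of primitive cusp forms of weight $k$, level $q$ and
trivial nebentypus. Harmonic proportions refer to the probability measure
$\mu_q^h$ on this set which is proportional to the weights
\[
\omega_q(f):=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle_q},\qquad
\langle f,f\rangle_q:=\int_{\Gamma_0(q)\backslash\mathbb{H}}
|f(u+iv)|^2v^k\frac{\mathrm{d}u\,\mathrm{d}v}{v^2}.
\]
We write $\Eq$ for the mean with respect to $\mu_q^h$, and $N(f\times g)$ for the
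number of zeros in $[0,1]$, with multiplicity, of the completed function
$\Lambda(f\times g,.)$. When $k\neq k_g$, these are exactly the zeros of
$L(f\times g,.)$ in $[0,1]$. The following statement therefore contains the
theorem above.

\begin{theoA}
Fix a primitive cusp form $g$ of any level $D$, any weight $k_g$ and trivial
nebentypus, and an even integer $k\geq 2$. As the prime $q$ tends to infinity,
\[
\Eq\left[N(f\times g)\right]\leq 7.8+o(1).
\]
In particular,
\[
\mu_q^h\left(N(f\times g)\leq 8\right)\geq 0.22+o(1),\qquad
\mu_q^h\left(N(f\times g)\leq 6\right)\geq 0.025+o(1).
\]
\end{theoA}

\begin{remark}
The bound $7.8$ applies a fortiori to the mean analytic rank, for which
\cite{Ri} gives $9.82$. Six zeros were reached there only under the
Ramanujan--Petersson--Selberg conjecture. We have not optimized the constants,
and we do not discuss the subconvexity bound which is also proved in \cite{Ri}.
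\end{remark}

As in \cite{CoSo} and \cite{Ri}, the zeros are controlled by a mollified second
moment. Let $P:\R\to\R$ be a smooth function, equal to $1$ on $(-\infty,\delta]$
for some $\delta>0$ and to $0$ on $[\frac18,+\infty)$. Let $m_f(n)$ be the
Dirichlet coefficients of $1/L^{(D)}(f\times g,.)$, where the superscript
indicates that the Euler factors at the primes dividing $D$ are removed. We put
\[
M_f(s):=\sum_{n\geq1}\frac{m_f(n)}{n^s}P\left(\frac{\log n}{\log q}\right),\qquad
\mathcal{L}_f(s):=L^{(D)}(f\times g,s)M_f(s),
\]
\[
\mathcal{W}_q(z):=\Eq\left[\left|\mathcal{L}_f\left(\frac12+\frac{z}{\log q}\right)
\right|^2\right]\qquad(z=x+iy).
\]
Two estimates are needed. The first one holds near the critical line.

\begin{propoB}
\textup{(i)} There is a constant $B>0$ such that, for every $T\geq8$ and $q$ large
enough, $\mathcal{W}_q(z)\ll_T(1+|z|)^B|xy|^{-3}$ in the range
\begin{equation}\label{range}
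0<|x|\leq T,\qquad 0<|y|\leq T\log q.
\end{equation}
\textup{(ii)} If $z$ is fixed and $xy\neq0$, then
$\limsup_{q\to\infty}\mathcal{W}_q(z)\leq\mathcal{V}(z)$, where
\[
\mathcal{V}(z):=1+e^{-2x}\left(\frac{\sinh 2x}{x}-\frac{\sin 2y}{y}\right)
\int_0^\infty e^{-2xt}\left|P'(t)-\frac{P''(t)}{2z}\right|^2\dd t.
\]
\end{propoB}

The second one follows from the first by the maximum principle.

\begin{propoC}
There are constants $B,c>0$ such that, for $q$ large enough, $x\geq1$ and
$y=x+8$, one has $\mathcal{W}_q(z)^{1/2}\leq1+O(|z|^Be^{-cx})$.
\end{propoC}

Up to a change of variables, $\mathcal{V}$ is the main term found in \cite{Ri},
where an asymptotic formula is proved for mollifiers shorter than $q^{25/334}$.
That proof starts from the twisted second moment of E. Kowalski, P. Michel and
J. VanderKam \cite{KoMiVa}, which rests on the Petersson and Voronoi formulas and
on the $\delta$-symbol method. Its error term is then improved by a spectral
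treatment of shifted convolution sums, using bounds for triple products and the
large sieve. Computer algebra and numerical integration complete the argument.

None of this is needed for an \textbf{upper bound}. The value $L(f\times g,s)$ is
essentially the inner product of $f$ with a function $\Phi_s$, which is a finite
sum of products of a cusp form and an Eisenstein series. \textbf{Bessel's
inequality} bounds the mollified moment by a squared norm, and it discards the
old forms and the rest of the spectrum at once. By a suitable choice of $\Phi_s$,
the loss is a factor arbitrarily close to $1$. After the factors are regrouped,
the norm becomes a sum of matrix coefficients of the Hecke operator $T_q$, and the
\textbf{spectral gap} evaluates it for a mollifier of length $q^{1/8}$. Finally,
we count the zeros in a \textbf{sector} instead of a box. The weight then grows
only polynomially, any rate of decay in Proposition C suffices, and the last
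integral can be estimated by hand.

Several of these ideas come from earlier work. Regrouping the factors of a period
and applying the spectral gap is the method of A. Venkatesh \cite{Ve} and of
P. Michel and A. Venkatesh \cite{MiVe}. The regularization of a product of
Eisenstein series is due to D. Zagier \cite{Zag} and, adelically, to \cite{MiVe}.
The closest results are those of R. Zacharias \cite{Zac} and J. Dobrowolski
\cite{Do}. The former bounds the twisted moment by this method, with a better
dependence on the twist than ours. The latter evaluates the untwisted moment,
starting from the same four main terms. Both take the fixed form unramified at the
finite places and average over the spectrum with an archimedean weight. Related
reciprocity formulas are derived from Kuznetsov's formula in \cite{AnKi} and
\cite{BlKh}. We use none of these theorems as an input.

We sum over the mollifier by means of averages of ratios, following J.B. Conrey
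and N. Snaith \cite{CoSn} and M. Young \cite{Yo}. A smooth cut-off makes zero-free
regions unnecessary, as it does for the sieve weights of \cite{GrTa}. The
convexity argument behind Proposition C is a variant of those in \cite{KoMi} and
\cite{Ri}, and removing Eisenstein contributions with Hecke operators is a
familiar device (compare \cite{LiVe}).

\medskip
\noindent\textbf{Notations.}
The letters $p$ and $q$ denote primes, and $q$ is always large. We put
$e(u):=e^{2\pi iu}$ and $\xi_-:=\max(-\xi,0)$. The positive numbers $\eps$ (small)
and $B$ (large) may change from one occurrence to the next. Implied constants may
depend on $g$, $k$, $P$, $T$, $\eps$ and on the function $W$ chosen in section
\ref{vector}. Given $z$ and a pair of signs $\sigma=(\sigma_1,\sigma_2)$, we set
\begin{equation}\label{shifts}
\alpha:=\frac{z}{\log q},\qquad a:=\sigma_1\alpha,\qquad b:=\sigma_2\overline{\alpha}.
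\end{equation}

\section{A review of $L$-functions and automorphic forms}

This section lists everything that we take from the literature.

\subsection{About Rankin--Selberg $L$-functions}\label{RS}

Hecke eigenvalues are normalized so that Deligne's theorem bounds the local
parameters of $f$ and $g$ by $1$. We have
$L(f\times g,s)=\zeta^{(qD)}(2s)\sum_n\lambda_f(n)\lambda_g(n)n^{-s}$, and
\[
\Lambda(f\times g,s):=\left(\frac{qD}{4\pi^2}\right)^s
\Gamma\left(s+\frac{|k-k_g|}{2}\right)\Gamma\left(s+\frac{k+k_g}{2}-1\right)
L(f\times g,s)
\]
is entire and invariant under $s\mapsto1-s$ (see \cite[section 4]{KoMiVa}). Hence
$N(f\times g)$ is even, and $L(f\times g,s)\ll(q+|s|)^{O(1)}$ for
$\Re s\geq\frac12$. Moreover
\[
L^{(D)}(f\times g,s)=\zeta^{(qD)}(2s)\D_f(s),\qquad
\D_f(s):=\sum_{(n,D)=1}\frac{\lambda_f(n)\lambda_g(n)}{n^s}.
\]
The series
\[
\zeta_g(s):=\sum_{(n,D)=1}\frac{\lambda_g(n)^2}{n^s}
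=\frac{L^{(D)}(g\times g,s)}{\zeta^{(D)}(2s)}
\]
is holomorphic on $\Re s>\frac12$, apart from a simple pole at $s=1$. The total
harmonic mass is $\sum_f\omega_q(f)=1+o(1)$ (see \cite[section 2]{IwLuSa}).

It is convenient to replace the $\lambda_f(p)$, $p\nmid D$, by independent random
variables $X_p$ with the Sato--Tate law, and to write $\Est$ for the expectation.
Define $X_n$ for $(n,D)=1$ by $X_1=1$ and the Hecke relations
$X_mX_n=\sum_{d\mid(m,n)}X_{mn/d^2}$. The $X_n$ are orthonormal. Put
$\D(s):=\sum_{(n,D)=1}\lambda_g(n)X_nn^{-s}$ and $L(s):=\zeta^{(D)}(2s)\D(s)$. The
Euler factor of $1/L(s)$ at $p\nmid D$ is
\begin{equation}\label{inverse}
1-\frac{\lambda_g(p)X_p}{p^s}+\frac{X_{p^2}+\lambda_g(p^2)}{p^{2s}}
-\frac{\lambda_g(p)X_p}{p^{3s}}+\frac1{p^{4s}}.
\end{equation}
Thus the $n$-th coefficient $m(n)$ of $1/L(s)$ has the shape
$\sum_{\ell\mid n}O(n^\eps)X_\ell$. For $n<q$, it becomes $m_f(n)$ under
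$X_\ell\mapsto\lambda_f(\ell)$. We define $M(s)$ like $M_f(s)$, with $m(n)$ in
place of $m_f(n)$.

\subsection{Hecke operators}

Let $\G=\mathrm{PGL}_2$, let $\B$ be its upper triangular subgroup, and set
\[
K_p:=\G(\Z_p),\quad K:=\mathrm{PSO}(2)\times\prod_pK_p,\quad
\X:=\G(\Q)\backslash\G(\A),\quad\Y:=\B(\Q)\backslash\G(\A).
\]
Right translation is denoted by $\rho$. We identify $u+iv\in\mathbb{H}$ with
$\left(\begin{smallmatrix}v&u\\0&1\end{smallmatrix}\right)\in\B(\R)$. Then
$\X/K=\mathrm{SL}_2(\Z)\backslash\mathbb{H}$ and $\Y/K=\Z\backslash\mathbb{H}$, and
we use the invariant measures on $\X$ and $\Y$ which induce
$v^{-2}\mathrm{d}u\,\mathrm{d}v$. The height $H$ on $\Y$ is given by
$H\left(\left(\begin{smallmatrix}v&u\\0&1\end{smallmatrix}\right)\kappa\right)=|v|_\A$
for $u\in\A$, $v\in\A^\times$, $\kappa\in K$. The set $\{H\geq\frac12\}$ maps onto
$\X$.

A form $f\in S_k^p(q)$ lifts to a function $\phi_f$ on $\X$, fixed by the Hecke
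congruence subgroup $K_0(q)$, with
\[
\phi_f(u+iv)=v^{k/2}f(u+iv),\qquad\|\phi_f\|^2=\frac{\langle f,f\rangle_q}{q+1}.
\]
The $\phi_f$ are mutually orthogonal. Let $\chi$ be the character of $K$, trivial
on every $K_p$, through which $\mathrm{PSO}(2)$ acts on them.

On functions fixed by $K_p$ for all $p\mid\ell$, put
$T_\ell:=\ell^{-1/2}\sum_{h\in\mathcal{H}_\ell}\rho(h)$. Here $\mathcal{H}_\ell$
consists of the matrices
$\left(\begin{smallmatrix}d&-j\\0&\ell/d\end{smallmatrix}\right)$, with $d\mid\ell$
and $0\leq j<d$, placed at the primes dividing $\ell$. One has
\begin{equation}\label{height}
\ell^{-1}\leq H(\x h)/H(\x)\leq\ell\qquad(h\in\mathcal{H}_\ell).
\end{equation}
The $T_\ell$ are self-adjoint on $L^2(\X)$ and obey the Hecke relations, and
$T_\ell\phi_f=\lambda_f(\ell)\phi_f$ for $q\nmid\ell$. If a function on $\Y$ is
fixed by every $K_p$ and restricts to $\sum_nc(n)n^{-1/2}W(nv)e(nu)$ on
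$\mathbb{H}$, then $T_\ell$ acts by
\begin{equation}\label{hecke}
c(n)\longmapsto\sum_{d\mid(n,\ell)}c(n\ell/d^2).
\end{equation}

Let $L_0^2\subset L^2(\X)$ be the orthogonal complement of the functions
$\nu\circ\det$, where $\nu$ is an idele class character with $\nu^2=1$. It is the
sum of the cuspidal and continuous spectra \cite{GeJa}. The bound of H. Kim and
P. Sarnak \cite{KiSa} therefore gives
\begin{equation}\label{gap}
\|T_p\phi\|\leq2p^\theta\|\phi\|,\qquad\theta:=\tfrac7{64},
\end{equation}
for all $\phi\in L_0^2$ fixed by $K_p$. Any $\theta<\frac18$ would serve equally
well.

\subsection{Eisenstein series}

Let $I(s)$ be the space of $K$-finite functions $F$ on $\G(\A)$ such that
$F(\beta\x)=H(\beta)^sF(\x)$ for $\beta\in\B(\A)$. For $\Re s>1$, put
$E(F)(\x):=\sum_{\gamma\in\B(\Q)\backslash\G(\Q)}F(\gamma\x)$, and continue it
analytically along the families $FH^t$. We need two standard facts (see
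\cite{GeJa}).
\begin{itemize}
\item[(E1)] For $F\in I(0)$, the function $\zeta(2s)E(FH^s)$ is holomorphic in $s$
for $\Re s>0$, $s\neq1$. (Up to finitely many Euler factors, it is an Epstein zeta
function with congruence conditions.)
\item[(E2)] The constant term of $E(F)$, for $F\in I(s)$, is $F^++F^-$ with
$F^+=F$ and $F^-\in I(1-s)$. The maps $F\mapsto E(F)$ and $F\mapsto F^-$ commute
with $\rho(K)$, with each $\rho(\G(\Q_p))$ and with complex conjugation. On
$\{H\geq\frac12\}$, one has $E(F)-F^+-F^-\ll_AH^{-A}$ for every $A$, locally
uniformly along the families $FH^t$ away from the poles.
\end{itemize}
By (E1), $E$ vanishes on $I(\frac12)$, whence
\begin{equation}\label{minus}
F^-=-F\qquad\text{for }F\in I(\tfrac12).
\end{equation}
If $F\in I(s)$ is fixed by $K_p$, then $F$ and $E(F)$ are eigenfunctions of $T_p$
with eigenvalue $t_p(s):=p^{s-1/2}+p^{1/2-s}$.

\section{Proof of Theorem A}

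In this section we assume Propositions B and C.

\subsection{Littlewood's lemma in a sector}

\begin{lemma}\label{littlewood}
Let $F$ be an entire function, real on $\R$, such that $F(z)=1+O(e^{-c|z|})$ for
some $c>0$ in the sector $|\arg(1+z/8)|\leq\frac\pi4$. Then its real zeros, counted
with multiplicity, satisfy
\[
\sum_{\substack{F(x)=0\\x>-8}}\left(1+\frac x8\right)^2\leq
\frac2\pi\int_{-1}^\infty\eta\log\left|F(8\xi+8i\eta)\right|^2\dd\xi,
\qquad\eta:=1+\xi.
\]
\end{lemma}

\begin{demo}{Lemma \ref{littlewood}}
The map $w=(1+z/8)^2$ turns $F$ into a bounded holomorphic function $F_1$ on
$\Re w>0$, continuous up to the boundary, with $F_1(w)=1+O(|w|^{-2})$ at infinity.
For $R>0$, the Poisson--Jensen inequality reads
\[
\log|F_1(R)|+\sum_{F_1(w)=0}\log\left|\frac{R+\overline w}{R-w}\right|
\leq\frac1\pi\int_\R\frac{R\log|F_1(it)|}{R^2+t^2}\dd t.
\]
The terms of the sum are non-negative, and $\log|F_1(it)|$ is integrable.
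Multiplying by $R$ and letting $R\to\infty$, we obtain
$2\sum\Re w\leq\frac1\pi\int_\R\log|F_1(it)|\dd t$. It remains to keep only the real
zeros and to substitute $t=\pm2\eta^2$.
\end{demo}

We apply this to $F(z)=\mathcal{L}_f(\frac12+z/\log q)$, whose decay is given by
the trivial estimate \eqref{far} below. A zero of $\Lambda(f\times g,.)$ at
$\frac12$ receives the weight $1$. The other real zeros come in pairs $\pm x$ with
$x>0$. Such a pair receives the weight $2+x^2/32$ if $x<8$, and at least $4$
otherwise. So the left-hand side in Lemma \ref{littlewood} is at least
$N(f\times g)$, and the concavity of the logarithm gives
\[
\Eq[N(f\times g)]\leq\frac2\pi\int_{-1}^\infty\eta\log\mathcal{W}_q(8\xi+8i\eta)\dd\xi.
\]
By Proposition B(i), $\log\mathcal{W}_q\leq O(1)-3\log|\xi\eta|$ for
$\xi\leq\frac18$. By Proposition C, $\log\mathcal{W}_q\leq O(\eta^Be^{-8c\xi})$ for
$\xi\geq\frac18$. The integrand thus has an integrable majorant independent of
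$q$. Fatou's lemma and Proposition B(ii) yield
\begin{equation}\label{count}
\limsup_{q\to\infty}\Eq[N(f\times g)]\leq
\frac2\pi\int_{-1}^\infty\eta\log\mathcal{V}(8\xi+8i\eta)\dd\xi.
\end{equation}

\subsection{Choosing the mollifier}

Take a real $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$ and
\begin{equation}\label{psi}
\int_0^1\left(e^{2t-2}\frac{\psi(t)^2}{t^2}+\frac{\psi'(t)^2}{4}\right)\dd t\leq6.
\end{equation}
Such a function exists. Indeed, the left-hand side is continuous on the Sobolev
space $H_0^1(0,1)$ by Hardy's inequality, and at $6t(1-t)$ it equals
$12-45e^{-2}<6$. We set $P(t):=\int_{8t}^\infty\psi$.

\subsection{End of the proof}

Let $z=8(\xi+i\eta)$ with $\eta=1+\xi>0$ and $\xi\neq0$. Expand the square in
$\mathcal{V}$ and use $\int e^{-2\xi t}\psi\psi'=\xi\int e^{-2\xi t}\psi^2$. This
gives
\[
\int_0^\infty e^{-2xt}\left|P'-\frac{P''}{2z}\right|^2\dd t
=\frac{8}{\xi^2+\eta^2}\int_0^1e^{-2\xi t}
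\left(\eta^2\psi^2+\frac{\psi'^2}{4}\right)\dd t
\leq\frac{48e^{2\xi_-}}{\xi^2+\eta^2},
\]
by \eqref{psi} and the inequality $\eta e^{-\eta t}\leq(et)^{-1}$. Next,
$-\frac{\sin2y}{y}\leq\frac2\pi\leq\frac13\frac{\sinh2x}{x}$, so that
\[
0\leq e^{-2x}\left(\frac{\sinh2x}{x}-\frac{\sin2y}{y}\right)
\leq\frac43\cdot\frac{1-e^{-4x}}{2x}\leq\frac{e^{32\xi_-}}{12|\xi|}.
\]
Consequently
\[
\mathcal{V}(z)\leq1+\frac{4e^{34\xi_-}}{|\xi|(\xi^2+\eta^2)}.
\]
We bound $\xi^2+\eta^2$ from below by $\frac12$, $\eta^2$ and $2\xi\eta$
respectively on the three intervals below. This leads to the following table.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
\text{interval}&\text{bound for }\log\mathcal{V}&
\text{bound for }\int\eta\log\mathcal{V}\dd\xi\\ \hline
-1<\xi<0&34|\xi|+\log(9/|\xi|)&\frac{17}{3}+\log3+\frac34\\
0<\xi<1&\log(4/(\xi\eta))&2+\log2\\
\xi>1&2/(\xi^2\eta)&2
\end{array}
\]
The right-hand side of \eqref{count} is therefore at most
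$\frac2\pi\left(\frac{125}{12}+\log6\right)<7.8$. Since $N(f\times g)$ is even,
Markov's inequality at the thresholds $10$ and $8$ gives the two
proportions.\hfill$\blacksquare$

\section{The harmonic mollified second moment near the critical point}

We prove Proposition B, postponing the proof of Proposition \ref{twisted} to
section \ref{products}. Throughout, $z$ satisfies \eqref{range}. Since $\zeta$ does
not vanish on $\Re s=1$, (E1) shows that $\frac12+\alpha$ and
$\frac12+\overline\alpha$ stay in a fixed compact set containing no pole of the
Eisenstein series.

\subsection{The test function}\label{vector}

Fix an integer $J\geq0$, and let $\mathcal{S}$ be the space of functions
$v^{k_g/2}e^{-2\pi v}Q(v)$, where $Q$ is a polynomial of degree at most $J$. Fix a
real $W\in\mathcal{S}$ of norm $1$ in $L^2(\R_+,\mathrm{d}v/v)$.

In the cuspidal representation generated by $g$, consider the vectors of weights
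$k_g,k_g+2,\dots,k_g+2J$ which are fixed by the principal congruence subgroup of
level $D^2$. Their span $V$ is finite dimensional and stable under $K$. Let
$(\varphi_j)$ be an orthonormal basis of $V$. Let $U\subset V$ be the subspace
fixed by $\B(\widehat\Z)$, or equivalently by $K_0(D^2)$.

By the theory of newforms \cite{Ca}, $U$ is spanned by the images of the forms
$g(d\,\cdot)$, $d\mid D$, under at most $J$ raising operators. On $\mathbb{H}$, its
elements are thus exactly the sums
\[
\varphi(u+iv)=\sum_{d\mid D}\sum_{n\geq1}\frac{\lambda_g(n)}{\sqrt n}W_d(dnv)e(dnu),
\qquad W_d\in\mathcal{S}.
\]
For $r\mid D^\infty$ and all $n$, we have $\lambda_g(rn)=\lambda_g(r)\lambda_g(n)$
and $|\lambda_g(r)|\leq1$. Hence
\begin{equation}\label{fourier}
\varphi(u+iv)=\sum_{r\mid D^\infty}\sum_{(n,D)=1}
\frac{\lambda_g(n)}{\sqrt{rn}}W_{\varphi,r}(rnv)e(rnu),
\end{equation}
where the functions $W_{\varphi,r}:=\sum_{d\mid(r,D)}\sqrt d\,\lambda_g(r/d)W_d$
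remain bounded in $\mathcal{S}$ as $r$ varies. The choice
$W_d=\mu(d)\lambda_g(d)d^{-1/2}W$ gives a vector $\varphi^+\in U$ with
$W_{\varphi^+,1}=W$ and $W_{\varphi^+,r}=0$ for $r>1$.

For $\varphi\in U$, $\beta\in\B(\A)$ and $\kappa\in K$, put
\[
\Psi_s[\varphi](\beta\kappa):=\chi(\kappa)H(\beta)^s\varphi(\beta),\qquad
F_j[\varphi](\beta\kappa):=\chi(\kappa)\langle\rho(\kappa)^{-1}\varphi,\varphi_j\rangle.
\]
These are well defined because $\varphi$ is fixed by $\B(\A)\cap K=\B(\widehat\Z)$.
The function $\Psi_s[\varphi]$ lives on $\Y$ and is fixed by every $K_p$. The
function $F_j[\varphi]$ lies in $I(0)$ and is fixed by $K_p$ for $p\nmid D$.
Expanding $\rho(\kappa)^{-1}\varphi$ in the basis and evaluating at $\beta\kappa$,
we get
\begin{equation}\label{expand}
\Psi_s[\varphi]=\sum_j\varphi_jF_j[\varphi]H^s.
\end{equation}
With $F_{j,s}:=F_j[\varphi^+]H^s$ and $h_q:=\mathrm{diag}(q^{-1},1)\in\G(\Q_q)$, our
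test function is
\[
\Phi_s:=\sum_j\varphi_j\cdot\rho(h_q)E(F_{j,s}).
\]
It decreases rapidly on $\X$ and is fixed by $K_p$ for $p\nmid qD$.

\subsection{Bessel's inequality}

Let $c_k^2:=(4\pi)^{k-1}/\Gamma(k-1)$, so that $W_*(v):=c_kv^{(k-1)/2}e^{-2\pi v}$
has norm $1$ in $L^2(\R_+,\mathrm{d}v/v)$. Put
\[
\iota(s):=\int_0^\infty v^{s-1/2}W(v)W_*(v)\frac{\mathrm{d}v}{v}.
\]

\begin{lemma}\label{period}
For $f\in S_k^p(q)$, one has
$\displaystyle\langle\Phi_s,\phi_f\rangle
=\frac{q^s-q^{-s}}{q+1}\cdot\frac{\iota(s)}{c_k}\D_f(s)$.
\end{lemma}

\begin{demo}{Lemma \ref{period}}
By analytic continuation we may assume that $\Re s$ is large. Let
$\Theta(\x):=H(\x h_q)/H(\x)$. Then $\Theta(\beta\kappa)$ equals $q$ if
$\kappa_q\in K_0(q)$, and $q^{-1}$ otherwise. Unfolding and \eqref{expand} give
\[
\langle\Phi_s,\phi_f\rangle=\int_\Y\Psi_s[\varphi^+]\,\Theta^s\,\overline{\phi_f},
\qquad\Theta^s=q^{-s}+(q^s-q^{-s})\mathbf{1}_{\kappa_q\in K_0(q)}.
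\]
The term $q^{-s}$ contributes nothing, because $\Psi_s[\varphi^+]$ is fixed by
$K_q$ while the new form $\phi_f$ has mean zero over $K_q$. As $K_0(q)$ has index
$q+1$, what remains is
\[
\frac{q^s-q^{-s}}{q+1}\int_0^\infty\!\!\int_0^1v^{s+k/2}\varphi^+(u+iv)
\overline{f(u+iv)}\frac{\mathrm{d}u\,\mathrm{d}v}{v^2}.
\]
By \eqref{fourier}, the double integral equals $\D_f(s)\iota(s)/c_k$.
\end{demo}

From now on $s=\frac12+\alpha$. Write $M(s)M(\overline s)=\sum_\ell c_\ell X_\ell$.
The coefficients $c_\ell$ vanish unless $\ell\leq q^{1/4}$ and $(\ell,D)=1$, and
section \ref{RS} shows that
\begin{equation}\label{size}
\sum_\ell\ell\,|c_\ell|\ll\sum_{n_1,n_2\leq q^{1/8}}(n_1n_2)^{1/2+\eps}
\ll q^{3/8+\eps}.
\end{equation}
Let $\mathsf{M}$ be the operator obtained from $M(s)$ by $X_\ell\mapsto T_\ell$.
Then
\[
\langle\mathsf{M}\Phi_s,\phi_f\rangle=M_f(s)\langle\Phi_s,\phi_f\rangle,\qquad
\|\mathsf{M}\Phi_s\|^2=\sum_\ell c_\ell\langle T_\ell\Phi_s,\Phi_s\rangle.
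\]
We apply Bessel's inequality to $\mathsf{M}\Phi_s$ and the orthogonal system
$(\phi_f)$. Since $c_k^{-2}\|\phi_f\|^{-2}=(q+1)\omega_q(f)$, Lemma \ref{period}
gives
\begin{equation}\label{bessel}
|\iota(s)|^2\mathcal{W}_q(z)\leq(1+o(1))
\frac{(q+1)\,|\zeta^{(qD)}(1+2\alpha)|^2}{|q^s-q^{-s}|^2}
\sum_\ell c_\ell\langle T_\ell\Phi_s,\Phi_s\rangle.
\end{equation}

\subsection{The twisted norm}

For $(\ell,D)=1$ and any $a,b$ of real part greater than $\frac12$, put
\[
Z(\ell;a,b):=\Est\left[X_\ell\D(\tfrac12+a)\D(\tfrac12+b)\right]
=\sum_{(n,D)=1}\sum_{d\mid(n,\ell)}
\frac{\lambda_g(n\ell/d^2)\lambda_g(n)}{(n\ell/d^2)^{1/2+a}n^{1/2+b}}.
\]
By independence, this is $\zeta_g(1+a+b)$ times a finite product over $p\mid\ell$
which is holomorphic for $\Re a,\Re b>-\frac14$. This continues $Z$ to that region.

\begin{proposition}\label{twisted}
There are four functions $C_\sigma(\alpha)$, independent of $q$ and $\ell$,
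continuous near the imaginary axis and satisfying $C_\sigma(0)=\sigma_1\sigma_2$,
with the following property. For $\ell\leq q^{1/4}$ coprime to $D$, and with $a,b$
as in \eqref{shifts},
\[
\langle T_\ell\Phi_s,\Phi_s\rangle=\sum_\sigma\frac{q^{1+a+b}+q^{-a-b}}{q+1}
C_\sigma(\alpha)Z(\ell;a,b)+O\left(\ell q^{-1/2+\theta+\eps}\right).
\]
\end{proposition}

\subsection{Summing over the mollifier}

Let $S(a,b):=\sum_\ell c_\ell Z(\ell;a,b)$, and let $r_D$ be the residue of
$\zeta^{(D)}$ at $1$.

\begin{lemma}\label{mainterm}
Let $a,b$ be as in \eqref{shifts}, and let $z_1:=\sigma_1z$ and
$z_2:=\sigma_2\overline z$. Then $(\log q)^2S(a,b)\ll(1+|z|)^B/|z_1+z_2|$. If $z$
is fixed, then
\[
\lim_{q\to\infty}(r_D\log q)^2S(a,b)=(z_1+z)(z_2+\overline z)
+\frac1{z_1+z_2}\int_0^\infty e^{-2xt}|P''-2zP'|^2\dd t.
\]
\end{lemma}

\begin{demo}{Lemma \ref{mainterm}}
We first treat $a$ and $b$ as free variables. When all four real parts exceed
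$\frac12$, put
\[
\mathcal{R}(a,b,a',b'):=\Est\left[\frac{\D(\frac12+a)\D(\frac12+b)}
{L(\frac12+a')L(\frac12+b')}\right].
\]
This is an Euler product. By \eqref{inverse} and orthonormality, its factor at
$p\nmid D$ is
\begin{multline*}
1+\frac{\lambda_g(p)^2}{p}\left(p^{-a-b}+p^{-a'-b'}-p^{-a-a'}-p^{-a-b'}
-p^{-b-a'}-p^{-b-b'}\right)\\
+\frac{\lambda_g(p)^2-1}{p}\left(p^{-2a'}+p^{-2b'}\right)+O(p^{-6/5})
\end{multline*}
as long as the four real parts are at least $-\frac1{10}$. Writing
$Y(w):=\zeta_g(1+w)$, we deduce that
\[
\mathcal{R}=\mathcal{A}\cdot
\frac{Y(a+b)Y(a'+b')}{Y(a+a')Y(a+b')Y(b+a')Y(b+b')}\cdot
\frac{Y(2a')Y(2b')}{\zeta^{(D)}(1+2a')\zeta^{(D)}(1+2b')},
\]
where $\mathcal{A}$ is holomorphic and bounded in that larger region. When $a'=a$
and $b'=b$, the definition gives
$\mathcal{R}=\zeta^{(D)}(1+2a)^{-1}\zeta^{(D)}(1+2b)^{-1}$. Hence
$\mathcal{A}(a,b,a,b)=1$, and in particular $\mathcal{A}(0,0,0,0)=1$.

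For $\Re w>0$, let
$\widehat P(w):=\int_\R P(t)e^{wt}\dd t=-w^{-1}\int_\R P'(t)e^{wt}\dd t$. It decays
faster than any power on vertical lines, and
\begin{equation}\label{mellin}
\Omega(t):=e^{-zt}P(t)=\frac1{2\pi i}\int_{(A)}\widehat P(w-z)e^{-wt}\dd w\qquad(A>x).
\end{equation}
Insert this in $M(s)$, and its conjugate in $M(\overline s)$, with $A=\log q$. For
$\Re a,\Re b>\frac12$ we obtain
\[
S(a,b)=\frac1{(2\pi i)^2}\iint\widehat P(w_1-z)\widehat P(w_2-\overline z)\,
\mathcal{R}\left(a,b,\frac{w_1}{\log q},\frac{w_2}{\log q}\right)\dd w_1\dd w_2.
\]
We move both lines to $\Re w_i=T+1$, and then continue the identity analytically to
$\Re a,\Re b>-(T+1)/\log q$. Apart from $Y(a+b)$, every zeta factor stays in its
region of absolute convergence during these operations.

Now take $a=z_1/\log q$ and $b=z_2/\log q$. As $a+b$ is bounded, we have
$Y(a+b)/\log q\ll|z_1+z_2|^{-1}$. The other factors satisfy
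\[
\left|\frac{Y(w/\log q)}{\log q}\right|^{\pm1}\ll|w|^5\qquad(\Re w\geq1),
\]
and likewise with $\zeta^{(D)}(1+\cdot)$ in place of $Y$. Indeed, if $|w|/\log q$
is small, this follows from the Laurent expansion. Otherwise $\log q\ll|w|$, and
the Euler product gives $|Y(w/\log q)|^{\pm1}\ll(\log q)^4$. The decay of
$\widehat P$ now proves the first assertion.

For fixed $z$, the same bounds justify dominated convergence. The Laurent
expansions show that $(r_D\log q)^2\mathcal{R}$ tends to
\begin{multline*}
\frac{(z_1+w_1)(z_1+w_2)(z_2+w_1)(z_2+w_2)}{(z_1+z_2)(w_1+w_2)}\\
=(z_1+w_1)(z_2+w_2)+\frac{(w_1^2-z^2)(w_2^2-\overline z^2)}{(z_1+z_2)(w_1+w_2)}.
\end{multline*}
By \eqref{mellin}, multiplication by $w$ corresponds to $-\mathrm{d}/\mathrm{d}t$.
Since $\Omega(0)=1$ and $\Omega'(0)=-z$, the first term contributes
$(z_1+z)(z_2+\overline z)$. In the second one we write
$(w_1+w_2)^{-1}=\int_0^\infty e^{-(w_1+w_2)t}\dd t$, and it contributes
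$(z_1+z_2)^{-1}\int_0^\infty|\Omega''-z^2\Omega|^2$. Finally,
$\Omega''-z^2\Omega=e^{-zt}(P''-2zP')$.
\end{demo}

\begin{demo}{Proposition B}
Insert Proposition \ref{twisted} in \eqref{bessel}. By \eqref{size}, the error
terms add up to
\[
O\left(q^{3/8-1/2+\theta+\eps}\right)=O\left(q^{-1/64+\eps}\right).
\]

For (i), take $J=0$. Then $\iota(s)$ is a non-zero multiple of
$(4\pi)^{-s}\Gamma(s+\frac{k+k_g}2-1)$, so $|\iota(s)|\gg1$. We also have
$\zeta^{(qD)}(1+2\alpha)\ll|z|^{-1}\log q$ and $|q^s-q^{-s}|^2\gg q$, and
$|z_1+z_2|$ is $2|x|$ or $2|y|$. The first assertion of Lemma \ref{mainterm} gives
the required bound.

For (ii), fix $z$, take $T\geq\max(8,|x|)$ and let $W$ be arbitrary. The factor in
front of the sum in \eqref{bessel} is asymptotic to $e^{-2x}(r_D\log q)^2/|2z|^2$.
The coefficient of $Z(\ell;a,b)$ in Proposition \ref{twisted} tends to
$\sigma_1\sigma_2e^{z_1+z_2}$. The product $(z_1+z)(z_2+\overline z)$ equals
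$|2z|^2$ for $\sigma=(+,+)$ and vanishes for the other signs, while
\[
\sum_\sigma\sigma_1\sigma_2\frac{e^{z_1+z_2}}{z_1+z_2}
=\frac{\sinh2x}{x}-\frac{\sin2y}{y}.
\]
Lemma \ref{mainterm} therefore gives
$\iota(\frac12)^2\limsup\mathcal{W}_q(z)\leq\mathcal{V}(z)$. Now $\iota(\frac12)$
is the inner product of the unit vectors $W$ and $W_*$. By the completeness of the
Laguerre polynomials, the union of the spaces $\mathcal{S}$ over all $J$ is dense
in $L^2(\R_+,\mathrm{d}v/v)$. So $\iota(\frac12)$ can be made arbitrarily close to
$1$. Neither $\mathcal{W}_q$ nor $\mathcal{V}$ depends on $W$, and (ii) follows.
\end{demo}

\section{Products of Eisenstein series}\label{products}

It remains to prove Proposition \ref{twisted}. We keep the assumption
\eqref{range} and the notation \eqref{shifts}.

\subsection{The regularized product}

Let $G_1\in I(\frac12+\alpha)$ and $G_2\in I(\frac12+\overline\alpha)$. The product
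$G_\sigma:=G_1^{\sigma_1}G_2^{\sigma_2}$ lies in $I(s_\sigma)$, where
$s_\sigma:=1+a+b$. We have $|\Re s_\sigma-1|\leq\frac14$, and $s_\sigma\neq1$
because $xy\neq0$. By (E1) we may therefore define
\[
R(G_1,G_2):=E(G_1)E(G_2)-\sum_\sigma E(G_\sigma).
\]
We also put $\Delta:=E(G_1)E(G_2)-\sum_\sigma G_\sigma$, a function on $\Y$.

\begin{lemma}\label{orthogonal}
The function $R(G_1,G_2)$ belongs to $L_0^2$.
\end{lemma}

\begin{demo}{Lemma \ref{orthogonal}}
Uniformity plays no role here. By (E2), on $\{H\geq\frac12\}$ the function $\Delta$
decreases rapidly and $E(G_\sigma)-G_\sigma=O(H^{1/4})$. So $R(G_1,G_2)$ is square
integrable.

Given $\nu$ with $\nu^2=1$, consider the bilinear form
$\mathcal{B}(G_1,G_2):=\int_\X R(G_1,G_2)\,\nu\circ\det$. By (E2),
\[
\mathcal{B}(\rho(h)G_1,\rho(h)G_2)=\nu(\det h)\mathcal{B}(G_1,G_2)
\qquad(h\in\G(\Q_p)).
\]
For all large $p$, the group $K_p$ fixes $G_1$, $G_2$ and $\nu\circ\det$. The double
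coset defining $T_p$ is stable under inversion, so
$\mathcal{B}(T_pG_1,G_2)=\pm\mathcal{B}(G_1,T_pG_2)$. If $\mathcal{B}(G_1,G_2)\neq0$,
it follows that $t_p(\frac12+\alpha)^2=t_p(\frac12+\overline\alpha)^2$, which means
that $\cosh(2\alpha\log p)$ is real. As $\Re\alpha\neq0$, this forces
$2\Im(\alpha)\log p\in\pi\Z$ for all large $p$. That is impossible, because
$\Im\alpha\neq0$ and the logarithms of two distinct primes have an irrational ratio.
\end{demo}

\begin{lemma}\label{norm}
Fix $F_1,F_2\in I(0)$, invariant under $K_p$ for $p\nmid D$. If $\ell\leq q^{1/4}$
and $h\in\mathcal{H}_\ell$, then
\[
\left\|R\left(\rho(h)(F_1H^{1/2+\alpha}),F_2H^{1/2+\overline\alpha}\right)\right\|
\ll\ell^{1/2}q^\eps.
\]
\end{lemma}

\begin{demo}{Lemma \ref{norm}}
Call the two arguments $G_1$ and $G_2$, write $R=R(G_1,G_2)$, and put
$\lambda:=\frac12+\eps$. If $F$ is $F_1H^{1/2+\alpha}$ or
$F_2H^{1/2+\overline\alpha}$, then on the whole of $\Y$
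\[
F^++F^-\ll1+H^\lambda,\qquad E(F)-F^+-F^-\ll H^{-\lambda}.
\]
The first bound is clear, and the second is (E2) where $H\geq\frac12$. If
$H(\x)<\frac12$, choose $\gamma\in\G(\Q)$ with $\frac12\leq H(\gamma\x)\leq1/H(\x)$.
Then $E(F)(\x)=E(F)(\gamma\x)\ll H(\x)^{-\lambda}$, as required. Now
\[
\Delta=\left(E(G_1)-G_1^+-G_1^-\right)E(G_2)
+\left(G_1^++G_1^-\right)\left(E(G_2)-G_2^+-G_2^-\right),
\]
so these bounds and \eqref{height} give
\begin{equation}\label{pointwise}
\Delta\ll\left(\frac\ell H\right)^\lambda\left(H^\lambda+H^{-\lambda}\right)
+\left(1+(\ell H)^\lambda\right)H^{-\lambda}
\ll\ell^\lambda\left(1+H^{-2\lambda}\right).
\end{equation}

The series $E(G_\sigma)$ need not be estimated, since they can be annihilated.
Choose a prime $p\nmid\ell D$ with $p\ll\log q$ and $p^{1/4}\geq2p^\theta+2$. This
is possible because the last condition holds for all $p$ beyond an absolute
constant. Set
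\[
\mathsf{T}:=\prod_\sigma\left(T_p-t_p(s_\sigma)\right).
\]
We have $|t_p(s_\sigma)|\geq p^{1/4}-1\geq2p^\theta+1$. Lemma \ref{orthogonal} and
\eqref{gap} then give $\|R\|\leq\|\mathsf{T}R\|$. On the other hand $\mathsf{T}$
kills each $G_\sigma$ and each $E(G_\sigma)$, so $\mathsf{T}R=\mathsf{T}\Delta$.
The operator $\mathsf{T}$ is a combination of right translations, of total mass
$p^{O(1)}$, each of which changes $H$ by a factor at most $p^4$. By
\eqref{pointwise}, $\mathsf{T}R\ll p^{O(1)}\ell^\lambda$ on $\{H\geq\frac12\}$, and
hence on all of $\X$. Since $\X$ has finite volume, the lemma follows.
\end{demo}

\subsection{Proof of Proposition \ref{twisted}}

We group the cusp forms together and the Eisenstein series together:
\[
\langle T_\ell\Phi_s,\Phi_s\rangle=\frac1{\sqrt\ell}\sum_{h\in\mathcal{H}_\ell}
\sum_{i,j}\int_\X\left(\rho(h)\varphi_i\cdot\overline{\varphi_j}\right)
\cdot\rho(h_q)\left(E(G_1)E(G_2)\right),
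\]
where $G_1:=\rho(h)F_{i,s}$ and $G_2:=\overline{F_{j,s}}$. Both brackets are fixed
by $K_q$. Averaging over $K_q$ thus replaces $\rho(h_q)$ by
$\frac{\sqrt q}{q+1}T_q$. Now substitute
$E(G_1)E(G_2)=R(G_1,G_2)+\sum_\sigma E(G_\sigma)$.

\medskip
\noindent\textbf{Contribution of $R$.}
The functions $\rho(h)\varphi_i\cdot\overline{\varphi_j}$ are uniformly bounded, and
$\mathcal{H}_\ell$ has $O(\ell^{1+\eps})$ elements. By the Cauchy--Schwarz
inequality, \eqref{gap} and the two lemmas above, this contribution is
\[
\ll\ell^{1/2}\cdot q^{-1/2+\theta}\cdot\ell^{1/2}q^\eps,
\]
which is the stated error term.

\medskip
\noindent\textbf{Contribution of $E(G_\sigma)$.}
On this function, $\frac{\sqrt q}{q+1}T_q$ acts by the scalar
$(q^{1+a+b}+q^{-a-b})/(q+1)$. So it suffices to show that
\begin{equation}\label{unfold}
\frac1{\sqrt\ell}\sum_{h,i,j}\int_\X\rho(h)\varphi_i\cdot\overline{\varphi_j}
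\cdot E(G_\sigma H^t)
\end{equation}
equals $C_\sigma(\alpha)Z(\ell;a,b)$ at $t=0$.

Let $\varphi^-:=\sum_jF_{j,s}^-(1)\varphi_j\in V$. This vector depends continuously
on $\alpha$, and it equals $-\varphi^+$ at $\alpha=0$ by \eqref{minus}. The
$V$-valued function $\mathbf{F}(\x):=\sum_jF_{j,s}(\x)\varphi_j$ satisfies
$\mathbf{F}(\x\kappa)=\chi(\kappa)\rho(\kappa)^{-1}\mathbf{F}(\x)$ for $\kappa\in K$.
By (E2), so does $\mathbf{F}^-(\x):=\sum_jF_{j,s}^-(\x)\varphi_j$. Taking $\x=1$ and
$\kappa\in\B(\widehat\Z)$, we see that $\varphi^-\in U$. The same relation then
gives $F_{j,s}^-=F_j[\varphi^-]H^{1-s}$. By \eqref{expand}, for both signs,
\[
\sum_j\varphi_jF_{j,s}^\pm=\Psi_{1/2\pm\alpha}[\varphi^\pm].
\]
For $\Re t$ large, \eqref{unfold} therefore unfolds to
\[
\int_\Y T_\ell\Psi_{1/2+\sigma_1\alpha}[\varphi^{\sigma_1}]\cdot
\overline{\Psi_{1/2+\sigma_2\alpha}[\varphi^{\sigma_2}]}\;H^t.
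\]
The integrand is fixed by $K$, so this is an integral over $\Z\backslash\mathbb{H}$.
By \eqref{fourier} and \eqref{hecke}, it equals
\[
Z(\ell;a,b+t)\sum_{r\mid D^\infty}\frac1{r^{1+a+b+t}}\int_0^\infty
W_{\varphi^{\sigma_1},r}(v)\overline{W_{\varphi^{\sigma_2},r}(v)}\,
v^{a+b+t}\frac{\mathrm{d}v}{v}.
\]
The sum over $r$ converges absolutely and locally uniformly for $\Re(a+b+t)>-1$.
Hence this evaluation of \eqref{unfold} continues analytically to $t=0$. We define
$C_\sigma(\alpha)$ as the value of the sum over $r$ at $t=0$. It is continuous and
independent of $q$ and $\ell$. At $\alpha=0$ it equals
$\sigma_1\sigma_2\int_0^\infty W(v)^2\,\mathrm{d}v/v=\sigma_1\sigma_2$.
\hfill$\blacksquare$

\appendix

\section{The harmonic mollified second moment away from the critical point}

The Dirichlet coefficients of $\mathcal{L}_f-1$ are $O(n^{1/2})$, and they vanish
for $n\leq q^\delta$. Consequently
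\begin{equation}\label{far}
\mathcal{L}_f\left(\frac12+\frac z{\log q}\right)-1\ll e^{-\delta(x-\log q)}
\leq e^{-\delta x/2}\qquad(x\geq2\log q).
\end{equation}

\begin{demo}{Proposition C}
Regard the left-hand side of \eqref{far} as an entire function $\mathbf{L}(z)$ with
values in $L^2(\mu_q^h)$. Then $\|\mathbf{L}(z)\|$ and $\mathcal{W}_q(z)^{1/2}$
differ by at most $1$. We must bound $\|\mathbf{L}(z)\|$ on the half-line $y=x+8$,
$x\geq1$. By \eqref{far}, we may assume that $x\leq2\log q$.

By section \ref{RS}, there is a constant $C$, independent of $T$, such that
$\|\mathbf{L}(z)\|\ll_Tq^C$ on the rectangle $1\leq x\leq2\log q$, $|y|\leq T\log q$.
Let $c:=\delta/6$, fix $T\geq8$ with $c(T^2-6)\geq C$, and take $B$ as in
Proposition B(i). Consider
\[
\mathbf{L}(z)\,\frac{(z-1)^2}{z^{B+2}}\exp\left(cz+\frac{cz^2}{\log q}\right).
\]
On the left side of the rectangle, its norm is $O(1)$ by Proposition B(i), the
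factor $(z-1)^2$ absorbing the singularity $|y|^{-3/2}$. On the right side it is
$O(q^{6c-\delta})=O(1)$ by \eqref{far}. On the horizontal sides it is
$O(q^{C+c(6-T^2)})=O(1)$. By the maximum principle, it is bounded on the whole
rectangle, uniformly in $q$.

On the part of our half-line under consideration, $|z-1|\geq1$ and
$\Re(z^2)=-16x-64=O(\log q)$. Thus $\|\mathbf{L}(z)\|\ll|z|^{B+2}e^{-cx}$ there.
\end{demo}

\end{document}
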